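\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\vol}{{\rm vol}}
\newcommand{\gap}{{\rm gap}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{q^*}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}[theorem]{Open Question}
\numberwithin{equation}{section}

\title{Modularity and Spectral Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

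\begin{document}
\maketitle

\begin{abstract}
The usual way to find an expander inside a graph is to remove sparse cuts. This controls conductance, and Cheeger's inequality then loses a square in passing to the spectral gap. We show that the loss can be avoided. For $C(\log\log n)^{3/2}\le s\le\log n$, every $n$-vertex graph has a vertex partition which keeps a fraction $e^{-s}$ of the edges and in which every part induces a graph with spectral gap $\Omega(s/\log n)$. This is best possible throughout the range; the bound from Cheeger's inequality is $(s/\log n)^2$. Keeping a fraction $1/{\rm polylog}(n)$ of the edges, we obtain spectral gap $1/\log^{1+\delta}n$ for any fixed $\delta>0$.

We also show that a graph with modularity at most $1-\eps$ has a weighted subgraph of relative size $\eps^{1+o(1)}$ and spectral gap $\Omega(\eps^2/\log(1/\eps))$. The exponent in the size and the order of the gap are both optimal.
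\end{abstract}

\section{Introduction and results}

This paper concerns how good a spectral expander one can find inside an arbitrary graph. (Definitions are collected in Section~\ref{subsec.defns}.) Modularity, due to Newman and Girvan~\cite{NG}, scores a vertex partition by the fraction of edges it keeps, minus a penalty for large parts. Louf, McDiarmid and Skerman~\cite{LMS} showed that the only obstruction to modularity near $1$ is a large subgraph with conductance bounded away from $0$.

Their proof belongs to the family of expander decomposition arguments~\cite{KVV,ST,Tre}, which cut the graph along sparse cuts until none remains. For conductance this procedure is optimal. However, applications such as spectral sparsification~\cite{ST} and Trevisan's algorithm for unique games~\cite{Tre} use the spectral gap of the pieces, and obtain it by squaring the conductance. The standard extremal example, the hypercube, does not explain the square, since its conductance and its gap both have order $1/\log n$. So it is natural to ask which of the two bounds is the truth for the spectral gap.

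We answer this for all graphs, provided that we need only keep a fraction $\exp(-C(\log\log n)^{3/2})$ of the edges, or any smaller fraction: there is no square. The decomposition is Theorem~\ref{thm.main}, and Theorem~\ref{thm.trade} extends it to keeping a fraction $1/{\rm polylog}(n)$ at a small cost in the gap. Theorem~\ref{thm.mod} is the corresponding sharp result for modularity. All three come from Proposition~\ref{prop.key}, on graphs in which small sets expand. We do not settle the case in which a constant fraction of the edges must be kept; see Section~\ref{sec.open}.

Section~\ref{subsec.results} contains the statements and Section~\ref{sec.proofs} the proofs. The examples which show optimality are in Section~\ref{sec.constr}.

\subsection{Definitions}\label{subsec.defns}

Logarithms are natural. The letters $c,C$ denote positive absolute constants, whose values may change from one occurrence to the next.

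\subsubsection*{Graph definitions}

Graphs are finite. A \emph{weighted} graph has edge weights $a_{uv}>0$ and may have loops; a \emph{simple} graph has unit weights and no loops. The degree $d_v$ is the total weight at $v$, a loop counting twice. We write $\vol_G(A)=\sum_{v\in A}d_v$, and $e(A)$ and $e(A,B)$ for the total weight inside $A$ and between disjoint sets $A,B$. Thus $\vol(G)=2e(G)$.

A \emph{weighted subgraph} $H$ of $G$ is obtained by deleting vertices and edges and decreasing weights. Its \emph{relative size} is $e(H)/e(G)$. For $f:V\to[0,1]$, let $G_f$ be the weighted subgraph with vertex set $\supp f$ and weights $a_{uv}f(u)f(v)$. When $f$ is an indicator function, $G_f$ is an induced subgraph.

\subsubsection*{Expansion definitions}

The \emph{spectral gap} $\gap(H)$ is the second smallest eigenvalue of the normalised Laplacian of $H$. It is $0$ for a disconnected graph, and we take it to be $2$ for a single vertex. If $H$ has no isolated vertices, then $\gap(H)$ is the largest $\gamma\le2$ such that for all real functions $g$
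\begin{equation}\label{eq.gap}
\cE_H(g):=\sum_{uv\in E(H)}a_{uv}\,(g(u)-g(v))^2\ \ge\ \gamma\,\min_b\sum_v d_v\,(g(v)-b)^2 ,
\end{equation}
with weights and degrees taken in $H$. Let $(X,Y)$ be a random oriented edge of $H$, chosen in proportion to its weight. Applying \eqref{eq.gap} to each coordinate, we have for every $g$ with values in a Euclidean space
\begin{equation}\label{eq.vec}
\E|g(X)-g(Y)|^2\ \ge\ 2\,\gap(H)\,\min_b\E|g(X)-b|^2 .
\end{equation}
Cheeger's inequality says that a graph of conductance $h$ has gap between $h^2/2$ and $2h$; see~\cite{Chung}.

We call $G$ an \emph{$(\alpha,\phi)$-expander} if it has no isolated vertices and $e(T,V\setminus T)\ge\phi\,\vol(T)$ for every set $T$ with $\vol(T)\le\alpha\,\vol(G)$. Such a graph need not be connected.

\subsubsection*{Modularity definitions}

The \emph{coverage} of a vertex partition $\cA$ is $\sum_{A\in\cA}e(A)/e(G)$, and its \emph{degree tax} is $\sum_{A\in\cA}\vol(A)^2/\vol(G)^2$. The modularity $\q(G)$ is the largest value, over all $\cA$, of the coverage minus the degree tax.

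\subsection{Statement of results}\label{subsec.results}

\subsubsection*{Partitions into spectral expanders}

\begin{theorem}\label{thm.main}
Let $n\ge16$.
\begin{enumerate}[label=(\alph*)]
\item If $C(\log\log n)^{3/2}\le s\le\log n$, then every non-empty simple graph on $n$ vertices has a vertex partition with coverage at least $e^{-s}$ in which each part induces a graph with spectral gap at least $cs/\log n$.
\item Conversely, for every $s\ge1$ there is a simple graph on $n$ vertices, with average degree $d>0$, in which every subgraph of average degree at least $e^{-s}d$ has spectral gap at most $Cs/\log n$.
\end{enumerate}
\end{theorem}

In a partition with coverage at least $e^{-s}$, some part has average degree at least $e^{-s}d$. So (b) shows that (a) is tight up to the constant $c$. Part (a) is the case $W=\sqrt{\log\log n}$ of the next result.

\begin{theorem}\label{thm.trade}
Let $n\ge16$, $W\ge1$ and $CW\log\log n\le s\le\log n$. Every non-empty simple graph on $n$ vertices has a vertex partition with coverage at least $e^{-s}$ in which each part induces a graph with spectral gap at least $c\,(s/\log n)^{1+4/W^2}$.
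\end{theorem}

For fixed $0<\delta\le1$ and large $n$, taking $W=2/\sqrt\delta$ gives
\[
\text{spectral gap at least }\ c\,(\log n)^{-1-\delta}\qquad\text{with coverage at least }\ (\log n)^{-C/\sqrt\delta}.
\]
We can also cover all of the edges, if we allow the pieces to share vertices.

\begin{corollary}\label{cor.edges}
Let $n\ge16$ and $C(\log\log n)^{3/2}\le s\le\log n$. The edges of any simple $n$-vertex graph can be partitioned into subgraphs with spectral gap at least $cs/\log n$, so that each vertex lies in at most $e^s$ of them.
\end{corollary}

To see this, apply Theorem~\ref{thm.main}(a) with $s/2$, remove the edges inside the parts, and repeat. No edge is left after $\lceil 2e^{s/2}\log n\rceil\le e^s$ rounds. Again Theorem~\ref{thm.main}(b) shows that the gap is optimal.

\subsubsection*{Modularity of $G$ and spectral gaps of subgraphs}

Modularity at most $1-\eps$ forces a subgraph of relative size $\Omega(\eps)$ and conductance $\Omega(\eps/\log(1/\eps))$, by~\cite[Proposition~1.3]{LMS}. Cheeger's inequality turns this into a gap of order $\eps^2/\log^2(1/\eps)$. We find that the factor $\eps^2$ is necessary, but that only one logarithm is.

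\begin{theorem}\label{thm.mod}
Let $\eps>0$ be sufficiently small.
\begin{enumerate}[label=(\alph*)]
\item Every weighted graph $G$ with $\q(G)\le1-\eps$ has a weighted subgraph $H$ with
\[
\frac{e(H)}{e(G)}\ \ge\ \eps\,\exp\!\big(-C(\log\log\tfrac1\eps)^{3/2}\big)\qquad\text{and}\qquad\gap(H)\ \ge\ \frac{c\,\eps^2}{\log(1/\eps)} .
\]
If $G$ is simple, with $n\ge16$ vertices and average degree at least $\eps^{-C}\log^2n$, then $H$ can be taken to be an induced subgraph.
\item Conversely, for every $\beta>0$ there is a weighted graph $G$ with $\q(G)\le1-\eps$ in which every weighted subgraph of relative size at least $\beta$ has spectral gap at most $C\eps^2/\log(1/\eps)$.
\end{enumerate}
\end{theorem}

The size in (a) cannot be raised above $2\eps$. Indeed, a disjoint union of $\lfloor1/\eps\rfloor$ equal cliques has modularity $1-1/\lfloor1/\eps\rfloor\le1-\eps$, by~\cite[Corollary~1.5]{LMS}.

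\subsubsection*{Spectral expanders inside small-set expanders}

\begin{proposition}\label{prop.key}
There are absolute constants $0<c_1\le1\le C_1$ with the following property. Let $0<\alpha\le1/4$, $0<\phi\le1$ and $W\ge1$, and put
\[
K=\log(1/\alpha),\qquad\lambda=c_1\phi^2K^{-1-4/W^2},\qquad\theta=(2K)^{-C_1W}.
\]
Let $G$ be a weighted $(\alpha,\phi)$-expander.
\begin{enumerate}[label=(\alph*)]
\item There is $f:V\to[0,1]$ with $\gap(G_f)\ge\lambda/65$ and $e(G_f)\ge\theta\alpha\,e(G)$.
\item Suppose that $G$ is simple, with at most $n$ vertices where $n\ge16$, and with minimum degree at least $\theta^{-1}\phi^{-16}\log^2n$. Then $G$ has an induced subgraph $H$ with $\gap(H)\ge\lambda/200$ and $e(H)\ge\theta\alpha\,e(G)$, in which each vertex $v$ has degree at least $\theta\phi^4d_v$.
\end{enumerate}
\end{proposition}

\subsection{Relation to existing results and our contribution}

\paragraph*{Expander decompositions.}
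For coverage $1/2$, removing sparse cuts gives conductance $\Omega(1/\log n)$, and hence spectral gap $\Omega(1/\log^2n)$~\cite[Section~7]{ST}. The conductance bound is tight for the hypercube~\cite{AALO}. Moshkovitz and Shapira~\cite{MS} showed that it is nearly tight for bounded degree graphs, and that it remains so for some graphs with coverage $o(1)$. Bansal, Jambulapati and Saranurak~\cite{BJS} nearly attain it in polynomial time, with flow expanders as the parts. These results concern cuts and flows, and give spectral gap at best of order $1/\log^2 n$ through Cheeger's inequality. Sharper forms of that inequality, such as~\cite{KLLOT}, need information about higher eigenvalues.

\paragraph*{Dense expanding subgraphs.}
A device going back to Erd\H{o}s and Simonovits~\cite{ES} is to pass to a subgraph maximising $e(H)/|V(H)|^{1+\beta}$; see Tomon~\cite{Tom} for its expansion properties. With $\beta=s/\log n$ it keeps a fraction $e^{-s}$ of the average degree and gives conductance $\Omega(s/\log n)$. The resulting gap $\Omega(s^2/\log^2n)$ is the best previous bound in this range that we know of in the literature. To reach gap $1/\log n$ it must lose a factor $\exp(\Omega(\sqrt{\log n}))$ in density, where Theorem~\ref{thm.main} loses $\exp(O((\log\log n)^{3/2}))$. With a loss of $n^{\delta}$, it gives a gap of order $\delta^2$, where we obtain the optimal order $\delta$.

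\paragraph*{Ideas taken from elsewhere.}
We cut with partitions of unity, whose cost is given by the IMS localisation formula~\cite{Sim}. That smooth cuts combine more cheaply than sharp ones is the principle behind spherical cubes~\cite{KORW,AK}. Splitting a measure fractionally while tracking an entropy appears in Austin~\cite{Aus}, and Lov\'asz~\cite{Lov} finds weighted expanders on nodal domains. Our pruning step follows the pattern of expander pruning~\cite{SW}, combined with Maz'ya's truncation argument~\cite{BCLS}. Uniform vertex sampling is known to preserve spectral expansion~\cite{AKY,CKL,FHMV}; we need a non-uniform version, which we prove.

\paragraph*{Key contribution of this paper.}
A smooth cut along a function of Rayleigh quotient $\lambda$ costs $O(\lambda)$, where a sharp cut costs $O(\sqrt\lambda)$. Repeating smooth cuts therefore leads to a function $f$ for which $G_f$ has the right gap. The difficulty is that the values of $f$ may range over exponentially many scales, so that $G_f$ resembles no dense subgraph of $G$. Our main step, Lemma~\ref{lem.rec}, arranges the cuts in a binary recursion and flattens the weights at each level. The flattening is charged only to the cuts made within that call of the recursion. After about $K$ cuts, $f$ is then a product of only $O(\log K)$ nearly flat factors, and the total cost has grown by just a constant factor when $W^2\ge\log K$.

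\section{Proofs}\label{sec.proofs}

In Sections~\ref{subsec.smooth}--\ref{subsec.sample} we prove Proposition~\ref{prop.key}, and keep its notation and hypotheses. The constant $c_1$ is chosen in Lemma~\ref{lem.flat}, and $C_1$ at the end of Section~\ref{subsec.sample}. Note that $K\ge1$ and $\lambda\le1$.

\subsection{Smooth cuts}\label{subsec.smooth}

For a non-zero function $f\ge0$ define its \emph{mass} $M(f)$, a probability measure $\mu_f$ and a quadratic form $\cE_f$ by
\[
M(f)=\sum_vd_vf(v)^2,\qquad\mu_f(v)=\frac{d_vf(v)^2}{M(f)},\qquad\cE_f(g)=\sum_{uv\in E}a_{uv}f(u)f(v)(g(u)-g(v))^2 .
\]
For $f\equiv1$ we write $\mu$ and $\cE$. Expanding the squares gives $2e(G_f)=M(f)-\cE(f)$.

A \emph{fractional partition} of a set $U$ is a finite family $\cF$ of non-zero functions $V\to[0,1]$ which vanish outside $U$ and satisfy $\sum_{\omega\in\cF}\omega^2=1$ on $U$. If $\cF$ is a fractional partition of $\supp\psi$, where $\psi\ge0$, then
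\begin{equation}\label{eq.ims}
\sum_{\omega\in\cF}\cE_f(\psi\omega)=\cE_f(\psi)+\sum_{\omega\in\cF}\cE_{f\psi}(\omega).
\end{equation}
This is the localisation formula. It holds edge by edge, because
\[
\sum_\omega\big(\psi(u)\omega(u)-\psi(v)\omega(v)\big)^2=(\psi(u)-\psi(v))^2+\psi(u)\psi(v)\sum_\omega(\omega(u)-\omega(v))^2 .
\]
We measure how far a family $\cF$ is from a family of flat functions by its \emph{height}
\[
\hgt_\cF(v)=\sum_{\omega\in\cF:\ \omega(v)>0}\|\omega\|_\infty^2 .
\]
Set $\delta=\pi^2/(4W^2)$ and $B=2e^{4W}$. The next lemma flattens a function at a small \emph{relative} cost.

\begin{lemma}\label{lem.window}
Let $\psi:V\to[0,1]$ be non-zero. There is a finite family $\cF$ of non-zero non-negative functions with $\sum_{\omega\in\cF}\omega^2=\psi^2$ and $\hgt_\cF\le B\psi^2$, such that $\sum_{\omega\in\cF}\cE_f(\omega)\le(1+\delta)\cE_f(\psi)$ for every $f\ge0$.
\end{lemma}

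\begin{proof}
Let $\chi(x)=\cos(\pi x/2)$ for $|x|<1$, and $\chi(x)=0$ otherwise. The curve $x\mapsto(\chi(x-t))_{t\in\mathbb Z}$ moves on the unit sphere at speed $\pi/2$. On $\supp\psi$ put $\chi_t=\chi(W^{-1}\log\psi-t)$, and let $\cF$ consist of the non-zero functions $\psi\chi_t$.

If $\psi(u),\psi(v)>0$ then $\sum_t(\chi_t(u)-\chi_t(v))^2\le\delta(\log\psi(u)-\log\psi(v))^2$. Since $xy(\log x-\log y)^2\le(x-y)^2$ for $x,y>0$, we get $\sum_t\cE_{f\psi}(\chi_t)\le\delta\,\cE_f(\psi)$. The energy bound now follows from \eqref{eq.ims}.

For each $v$, at most two values of $t$ have $\psi(v)\chi_t(v)>0$. For these, $\|\psi\chi_t\|_\infty\le e^{(t+1)W}\le e^{2W}\psi(v)$. This gives the height bound.
\end{proof}

Progress will be measured by a truncated entropy. Let $R=8/\alpha$. Define the convex function $\Gamma$ by $\Gamma(r)=r\log r$ for $0\le r\le R$ and $\Gamma(r)=r(1+\log R)-R$ for $r\ge R$. Put
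\[
r_f(v)=\mu_f(v)/\mu(v),\qquad\Psi(f)=M(f)\,\E_\mu\Gamma(r_f).
\]
Since $\E_\mu r_f=1$ and $1+\log R\le5K$, we have $0\le\Psi(f)\le5K\,M(f)$. If $f^2=\sum_if_i^2$, then $r_f$ is the average of the $r_{f_i}$ with weights $M(f_i)/M(f)$. So by convexity
\begin{equation}\label{eq.super}
\sum_i\Psi(f_i)\ge\Psi(f).
\end{equation}

We call $f$
\begin{itemize}
\item \emph{splittable} if some $g:V\to[0,1]$ has $\cE_f(g)\le\lambda M(f)$ and $\Var_{\mu_f}(g)\ge1/128$;
\item \emph{concentrated} if $\mu_f(r_f>R/2)>1/256$;
\item \emph{active} if it is splittable and not concentrated.
\end{itemize}
These properties are unchanged when $f$ is multiplied by a positive constant.

\begin{lemma}\label{lem.split}
\begin{enumerate}[label=(\alph*)]
\item If $f$ is active, there is a fractional partition $\{\psi_+,\psi_-\}$ of $\supp f$ with
\[
\cE_f(\psi_+)+\cE_f(\psi_-)\le\lambda M(f),\qquad\Psi(f\psi_+)+\Psi(f\psi_-)\ge\Psi(f)+2^{-11}M(f).
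\]
\item If $f$ is concentrated, then $\cE(f)\ge2^{-11}\phi^2M(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $g$ as in the definition and put $x=(g-\E_{\mu_f}g)/2$, so $|x|\le1/2$. On $\supp f$ let $\psi_\pm=\sqrt{(1\pm x)/2}$. As a function of $x$, the pair $(\psi_+,\psi_-)$ has squared speed $1/(4(1-x^2))\le1/3$. This gives the first inequality.

Next, $M(f\psi_\pm)=M(f)/2$ and $r_{f\psi_\pm}=(1\pm x)r_f$. The quantity
\[
\tfrac12\Gamma((1+x)r)+\tfrac12\Gamma((1-x)r)-\Gamma(r)
\]
is always non-negative. For $r\le R/2$ it is at least $rx^2/2$, as $(1+x)\log(1+x)+(1-x)\log(1-x)\ge x^2$. Since $f$ is not concentrated, $\Psi$ increases by at least
\[
\frac{M(f)}8\,\E_{\mu_f}\big[(g-\E_{\mu_f}g)^2\,\one_{r_f\le R/2}\big]\ \ge\ \frac{M(f)}8\Big(\frac1{128}-\frac1{256}\Big).
\]

(b) Choose $\tau$ so that $f>\tau$ exactly when $r_f>R/2$, and let $F=(f-\tau/2)_+$. The support of $F$ is $\{r_f>1/\alpha\}$, which has $\mu$-measure at most $\alpha$. Applying the expansion hypothesis to the level sets of $F^2$, and then Cauchy--Schwarz,
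\[
\phi M(F)\le\sum_{uv\in E}a_{uv}|F(u)^2-F(v)^2|\le\sqrt{2\,\cE(F)M(F)} .
\]
So $\cE(f)\ge\cE(F)\ge\phi^2M(F)/2$. Finally $F\ge f/2$ wherever $f>\tau$, so $M(F)\ge M(f)/1024$.
\end{proof}

\subsection{The recursion}

In the next lemma, $\cL$ consists of the parts which are still \emph{live} after $2^j$ rounds of splitting, and $\cS$ of those which have \emph{stopped}. The number $\sigma$ is the total mass to which splits were applied.

\begin{lemma}\label{lem.rec}
For every integer $j\ge0$ and every non-zero $f\ge0$, there are a number $\sigma\ge0$ and a fractional partition of $\supp f$, divided into two subfamilies $\cL$ and $\cS$, such that
\begin{enumerate}[label=(\roman*)]
\item $f\psi$ is not active for any $\psi\in\cS$;
\item $\sum_{\psi\in\cL\cup\cS}\cE_f(\psi)\le(1+\delta)^j\lambda\sigma$;
\item $\sum_{\psi\in\cL\cup\cS}\Psi(f\psi)\ge\Psi(f)+2^{-11}\sigma$;
\item $\sigma\ge2^j\sum_{\psi\in\cL}M(f\psi)$;
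\item $\hgt_\cL\le B$ and $\hgt_\cS\le(1+B)^j$ at every vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Let $j=0$. If $f$ is not active, take $\cL=\emptyset$, $\cS=\{\one_{\supp f}\}$ and $\sigma=0$. If $f$ is active, take $\cL=\{\psi_+,\psi_-\}$ from Lemma~\ref{lem.split}(a), $\cS=\emptyset$ and $\sigma=M(f)$.

Suppose that the lemma holds for $j$. Apply it to $f$, obtaining $(\cL',\cS',\sigma')$. For each $\psi\in\cL'$ apply it again to $f\psi$, obtaining $(\cL_\psi,\cS_\psi,\sigma_\psi)$. Put
\[
\cS=\cS'\cup\{\psi\omega:\psi\in\cL',\ \omega\in\cS_\psi\},\qquad
\cL^*=\{\psi\omega:\psi\in\cL',\ \omega\in\cL_\psi\},\qquad
\sigma=\sigma'+\sum_{\psi\in\cL'}\sigma_\psi .
\]
Form $\cL$ by replacing each member of $\cL^*$ by the family given by Lemma~\ref{lem.window}. The members of $\cS$ are left as they are. Then $\cL\cup\cS$ is a fractional partition of $\supp f$, and (i) holds.

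By \eqref{eq.ims} and induction, the sum of $\cE_f$ over $\cL^*\cup\cS$ is at most $(1+\delta)^j\lambda\sigma$. Passing to $\cL$ multiplies this by at most $1+\delta$, which gives (ii). Property (iii) follows from induction and \eqref{eq.super}.

For (iv), let $m$ be the total mass of the functions $f\psi$ with $\psi\in\cL$. This is also the total mass over $\cL^*$, and it is at most the total mass over $\cL'$. So each of $\sigma'$ and $\sum_\psi\sigma_\psi$ is at least $2^jm$.

For (v), Lemma~\ref{lem.window} gives $\hgt_\cL\le B\sum_{\omega\in\cL^*}\omega^2\le B$. Also
\[
\hgt_\cS(v)\ \le\ \hgt_{\cS'}(v)+\sum_{\psi\in\cL':\ \psi(v)>0}\|\psi\|_\infty^2\,\hgt_{\cS_\psi}(v)\ \le\ (1+B)^j+B(1+B)^j .\qedhere
\]
\end{proof}

Let $L$ be the least integer with $2^L\ge2^{16}K$, and put $\kappa=4(1+B)^L$. Then $\kappa\le(2K)^{CW}$.

\begin{lemma}\label{lem.flat}
If $c_1$ is small enough, there is a function $f:V\to[0,1]$ which is not splittable and satisfies
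\[
\cE(f)\le M(f)/10,\qquad\alpha\,\vol(G)/8\ \le\ \vol(\supp f)\ \le\ \kappa M(f).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.rec} to the constant function $1$, with $j=L$. The masses of the resulting parts $\psi$ sum to $\vol(G)$. By (iii) and the bounds on $\Psi$, we have $\sigma\le5\cdot2^{11}K\,\vol(G)$. Since $L\le\log_2K+17$ and $\pi^2/(4\log2)<4$, we have $(1+\delta)^L\le CK^{4/W^2}$. So by (ii) we may fix $c_1$ such that
\begin{equation}\label{eq.total}
\sum_{\psi\in\cL\cup\cS}\cE(\psi)\le2^{-14}\phi^2\,\vol(G).
\end{equation}
We now discard four kinds of part.
\begin{itemize}
\item The parts in $\cL$. By (iv), they have total mass at most $\vol(G)/4$.
\item The concentrated parts. By \eqref{eq.total} and Lemma~\ref{lem.split}(b), they have total mass at most $\vol(G)/8$.
\item The parts with $\cE(\psi)>M(\psi)/10$. By \eqref{eq.total}, they have total mass at most $\vol(G)/8$.
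\item The parts in $\cS$ with $\|\psi\|_\infty^2\vol(\supp\psi)>\kappa M(\psi)$. They have total mass at most $\vol(G)/4$, because
\[
\sum_{\psi\in\cS}\|\psi\|_\infty^2\vol(\supp\psi)=\sum_vd_v\,\hgt_\cS(v)\le(1+B)^L\,\vol(G).
\]
\end{itemize}
Some part $\psi$ remains; let $f=\psi/\|\psi\|_\infty$. It is neither active nor concentrated, so it is not splittable. As it is not concentrated, $1/2\le\mu_f(r_f\le R/2)\le(R/2)\,\mu(\supp f)$. This gives the lower bound on $\vol(\supp f)$.
\end{proof}

\subsection{Pruning}

Take $f$ from Lemma~\ref{lem.flat}, and write $M=M(f)$ and $V_0=\supp f$. So far we have only excluded balanced functions of small energy. We next obtain a true spectral gap, and at the same time remove the vertices where $f$ is below
\[
\eta=\lambda/(64\kappa).
\]
For $U\subseteq V_0$ let $\cD_U(g)=\cE_{f\one_U}(g)/M$, and write $\cD=\cD_{V_0}$.

\begin{lemma}\label{lem.prune}
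There is $U\subseteq V_0$ with $\mu_f(U)>31/32$ and $f\ge\eta$ on $U$, such that for all $g$
\begin{equation}\label{eq.poinc}
\cD_U(g)\ \ge\ \frac\lambda{64}\,\min_b\sum_{v\in U}\mu_f(v)(g(v)-b)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We grow a set $X\subseteq V_0$ of deleted vertices, together with a function $h:V_0\to[0,1]$, maintaining
\begin{equation}\label{eq.inv}
h=1\text{ on }X,\qquad\cD(h)\le\tfrac\lambda2\big(1+\mu_f(X)\big),\qquad\mu_f(\supp h)\le8\mu_f(X).
\end{equation}
Start with $X=\{v\in V_0:f(v)<\eta\}$ and $h=\one_X$. Since $\vol(V_0)\le\kappa M$ and $f\le1$, we have $\mu_f(X)\le\eta^2\kappa<1/32$ and $\cD(h)\le\eta\kappa\le\lambda/2$.

Suppose that $\mu_f(X)<1/32$, and that \eqref{eq.poinc} fails for $U=V_0\setminus X$ and some $g$. Subtract from $g$ a $\mu_f$-median on $U$, and take the positive or the negative part. We obtain $F\ge0$, supported in $U$, with
\[
\mu_f(\supp F)\le1/2,\qquad\cD_U(F)<\tfrac{\lambda}{64}\,\E_{\mu_f}F^2 .
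\]
For $i\in\mathbb Z$ let $F_i=\min\{1,(2^{-i}F-1)_+\}$ and $Y_i=\{F\ge2^{i+1}\}$. Then $F_i=1$ on $Y_i$, and $\supp F_i\subseteq Y_{i-1}$. We have $F=\sum_i2^iF_i$ with each $F_i$ non-decreasing in $F$, so $\sum_i4^i\cD_U(F_i)\le\cD_U(F)$. Also $Q:=\sum_i4^i\mu_f(Y_i)$ is finite and at least $\E_{\mu_f}F^2/16$. Therefore
\[
\sum_i4^i\Big(\frac4\lambda\,\cD_U(F_i)+\frac14\,\mu_f(Y_{i-1})\Big)<2Q .
\]
So for some $i$ we have $Y_i\ne\emptyset$, $\cD_U(F_i)\le\frac\lambda2\mu_f(Y_i)$ and $\mu_f(\supp F_i)\le8\mu_f(Y_i)$.

Replace $X$ by $X\cup Y_i$, and $h$ by $\max\{h,F_i\}$. On an edge meeting the old set $X$, the squared increment of $h$ does not increase, since $h=1$ at one end. On an edge inside $U$, it increases by at most the squared increment of $F_i$. Thus \eqref{eq.inv} still holds.

Suppose that this step brings $\mu_f(X)$ to $1/32$ or more. The old function $h$ had support of measure less than $1/4$, so the new one has support of measure less than $3/4$. Hence $\Var_{\mu_f}(h)\ge\frac1{32}\cdot\frac14$, while $\cD(h)\le\lambda$. This is impossible, as $f$ is not splittable. So $\mu_f(X)$ stays below $1/32$, and the process ends with a set $U$ satisfying \eqref{eq.poinc}.
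\end{proof}

\begin{lemma}\label{lem.weighted}
Let $p=f\one_U$. Then $e(G_p)\ge\alpha\,e(G)/(16\kappa)$ and $\gap(G_p)\ge\lambda/65$. If $G$ has no loops, then $\sum_ua_{uv}p(u)\ge\lambda\eta\,d_v/1024$ for every $v\in U$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the edges of $G_f$ which meet a set $X$ have total weight at most $\sqrt{\mu_f(X)}\,M$. Also $e(G_f)=(M-\cE(f))/2\ge0.45M$. Hence $e(G_p)\ge(0.45-32^{-1/2})M\ge M/4$. The first claim follows, since $M\ge\alpha\,e(G)/(4\kappa)$ by Lemma~\ref{lem.flat}.

For real $x,y$ we have
\[
p(u)p(v)(x^2+y^2)\ \le\ p(u)p(v)(x-y)^2+p(u)^2x^2+p(v)^2y^2 .
\]
Put $x=g(u)-b$ and $y=g(v)-b$, multiply by $a_{uv}$, and sum over the edges inside $U$. Writing $d'_v$ for the degree in $G_p$, and choosing $b$ optimally in \eqref{eq.poinc}, we get
\[
\sum_{v\in U}d'_v(g(v)-b)^2\ \le\ \cE_p(g)+M\sum_{v\in U}\mu_f(v)(g(v)-b)^2\ \le\ \Big(1+\frac{64}\lambda\Big)\cE_p(g).
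\]
By \eqref{eq.poinc} and $e(G_p)>0$, the graph $G_p$ has no isolated vertices. So its gap is at least $\lambda/65$.

If there are no loops and $v\in U$, then every edge of $G_p$ meets $U\setminus\{v\}$. So $\mu_f(U\setminus\{v\})\ge1/16$, by the first paragraph. Now \eqref{eq.poinc} with $g=\one_{\{v\}}$ gives $d'_v\ge\lambda d_vp(v)^2/1024$. Divide by $p(v)$ and use $p(v)\ge\eta$.
\end{proof}

\subsection{Sampling, and the proof of Proposition~\ref{prop.key}}\label{subsec.sample}

We use the matrix Bernstein inequality~\cite[Theorem~1.4]{Tro}. It says that if $X_v$ are independent symmetric random matrices of order at most $n$, with mean zero, $\|X_v\|\le\rho$ and $\|\sum_v\E X_v^2\|\le\nu$, then the largest eigenvalue of $\sum_vX_v$ exceeds $t$ with probability at most $n\exp(-t^2/(2\nu+2\rho t/3))$.

\begin{lemma}\label{lem.sample}
Let $G$ be a simple graph on at most $n$ vertices, where $n\ge16$. Let $p:V\to\{0\}\cup[\eta,1]$ have support $U\ne\emptyset$, and put $\Delta(v)=\sum_{u\sim v}p(u)$. Suppose that $\gap(G_p)\ge\gamma$, where $0<\gamma\le1$, and that for all $v\in U$
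\[
\Delta(v)\ \ge\ \Delta_0:=\Big(\frac{200\log n}{\eta\gamma^2}\Big)^2 .
\]
Then $G$ has an induced subgraph $H$, with vertices in $U$, such that $\gap(H)\ge\gamma/3$, $e(H)\ge e(G_p)/2$, and each vertex $v$ of $H$ has degree at least $\Delta(v)/2$.
\end{lemma}

\begin{proof}
Put each $v\in U$ into $S$ independently with probability $p(v)$. Let $\xi_v$ be the indicator of this event, and let $H=G[S]$. For $v\in U$ let $k_v$ be its number of neighbours in $S$. By Chernoff's bound, with probability more than $3/4$,
\begin{equation}\label{eq.deg}
|k_v-\Delta(v)|\le\tfrac\gamma4\Delta(v)\qquad\text{for all }v\in U.
\end{equation}

The normalised adjacency matrix $N$ of $G_p$ has entries $N_{uv}=\sqrt{p(u)p(v)/(\Delta(u)\Delta(v))}$ on edges. Let $N_+$ be its positive part in the spectral decomposition. Then $\|N_+\|\le1$, and the second largest eigenvalue of $N_+$ is at most $1-\gamma$. The columns $b_v$ of $N_+^{1/2}$ satisfy
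\[
|b_v|^2=(N_+)_{vv}\le\sqrt{(N^2)_{vv}}\le\Delta_0^{-1/2}.
\]
Let $P$ be the diagonal matrix with entries $\xi_v/\sqrt{p(v)}$. Then
\[
N_+^{1/2}P^2N_+^{1/2}-N_+=\sum_v\big(\xi_v/p(v)-1\big)\,b_vb_v^{T}.
\]
Matrix Bernstein applies to this sum with $\rho=\nu=1/(\eta\sqrt{\Delta_0})=\gamma^2/(200\log n)$. So with probability more than $3/4$, its largest eigenvalue is at most $\gamma/4$. Fix an outcome for which this and \eqref{eq.deg} both hold.

We have $PNP\preceq PN_+P$, and the latter matrix has the same spectrum as $N_+^{1/2}P^2N_+^{1/2}$. Hence the second largest eigenvalue of $PNP$ is at most $1-3\gamma/4$. The restriction of $PNP$ to $S$ has entries $(\Delta(u)\Delta(v))^{-1/2}$ on the edges of $H$. So, for all $g$ in a subspace of $\mathbb R^S$ of codimension at most one,
\[
\cE_H(g)=\sum_{v\in S}k_vg(v)^2-2\sum_{uv\in E(H)}g(u)g(v)\ \ge\ \frac\gamma2\sum_{v\in S}\Delta(v)g(v)^2\ \ge\ \frac\gamma3\sum_{v\in S}k_vg(v)^2 .
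\]
Thus $\gap(H)\ge\gamma/3$. The degree bound follows from \eqref{eq.deg}. Using \eqref{eq.deg} twice more,
\[
2e(H)\ge\frac34\sum_{v\in S}\Delta(v)=\frac34\sum_{u\in U}p(u)k_u\ge\frac9{16}\sum_{u\in U}p(u)\Delta(u)=\frac98\,e(G_p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.key}]
Both $\kappa$ and $\phi^2/\lambda$ are at most $(2K)^{CW}$. So for $C_1$ large, Lemma~\ref{lem.weighted} gives (a). For (b), apply Lemma~\ref{lem.sample} to the same function $p$, with $\gamma=\lambda/65$. By Lemma~\ref{lem.weighted} we have $\Delta(v)\ge c\lambda^2d_v/\kappa$. This is at least $\Delta_0$ as soon as $d_v\ge C\kappa^3\lambda^{-8}\log^2n$. For $C_1$ large, the last inequality follows from the minimum degree hypothesis, and the conclusions of Lemma~\ref{lem.sample} imply those of (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm.trade}}

It is enough to show that every non-empty simple graph $G$ on at most $n$ vertices has a non-empty induced subgraph $H$ with
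\begin{equation}\label{eq.goal}
\gap(H)\ge c\,(s/\log n)^{1+4/W^2}\qquad\text{and}\qquad e(H)\ge e^{-s}\,\vol_G(V(H)).
\end{equation}
For then we may make $V(H)$ a part, delete it, and continue. Each step keeps at least a fraction $e^{-s}$ of the edges which it removes. When no edge is left, the remaining vertices become singleton parts. Below we take the constant in $s\ge CW\log\log n$ to be sufficiently large.

Call a vertex \emph{low} if its degree is at most $D=e^{s/2}$. Suppose first that at least half the neighbours of some non-isolated vertex $u$ are low. Among these neighbours there is an independent set of size $r\ge d_u/(2D)$. Together with $u$ it induces a star $H$, which has gap at least $1$. Its volume in $G$ is at most $d_u+rD\le3rD$, so \eqref{eq.goal} holds.

Otherwise, the set $V_1$ of vertices which are not low is non-empty, and $e(V_1)\ge\vol_G(V_1)/4$. Let $\beta=s/(8\log n)$. Choose a non-empty $S\subseteq V_1$ maximising $e(S)/\vol_G(S)^{1+\beta}$, and put $\rho=e(S)/\vol_G(S)$. Comparing $S$ with $V_1$ gives $\rho\ge n^{-2\beta}/4=e^{-s/4}/4$. Comparing $S$ with $S\setminus\{v\}$ shows that the degree $d'_v$ of $v$ in $G'=G[S]$ satisfies
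\[
e(S)-d'_v\le e(S)\big(1-d_v/\vol_G(S)\big),\qquad\text{that is,}\qquad d'_v\ge\rho\,d_v .
\]
In particular, $G'$ has minimum degree at least $e^{s/4}/4$.

Let $\alpha=\frac12\,4^{-1/\beta}$, and suppose that $T\subseteq S$ has $\vol_{G'}(T)\le\alpha\,\vol(G')$. Since $\rho\,\vol_G(T)\le\vol_{G'}(T)$, we have $\vol_G(T)/\vol_G(S)\le2\alpha$. By the choice of $S$,
\[
e(T)\ \le\ \rho\,\vol_G(T)\Big(\frac{\vol_G(T)}{\vol_G(S)}\Big)^{\beta}\ \le\ (2\alpha)^\beta\,\vol_{G'}(T)\ =\ \tfrac14\vol_{G'}(T).
\]
Hence $G'$ is an $(\alpha,\frac12)$-expander, with $K=\log(1/\alpha)\le12\log n/s$.

Our assumption on $s$ gives $\theta\ge e^{-s/8}$ and $2^{18}\log^2n\le e^{s/8}$. So Proposition~\ref{prop.key}(b) applies to $G'$. It yields an induced subgraph $H$ with the gap required in \eqref{eq.goal}, in which each vertex $v$ has degree at least $\theta d'_v/16\ge2e^{-s}d_v$. This proves \eqref{eq.goal}. \qed

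\subsection{Proof of Theorem~\ref{thm.mod}(a)}

Let $G$ have $n$ vertices, $m=e(G)$ and $d=2m/n$. Start with $Z=V$, and write $\vol_Z$ for volume in the current graph $G[Z]$. For as long as possible, remove from $Z$ a non-empty set $T$ of one of the following two kinds:
\begin{itemize}
\item $\vol_Z(T)\le\eps m/4$ and $e(T,Z\setminus T)<\frac\eps{16}\vol_Z(T)$;
\item $T$ is a single vertex with $\vol_Z(T)<\eps d/16$.
\end{itemize}
Removals of each kind cut edges of total weight at most $\eps m/8$. Hence every removed set has $\vol_G(T)\le\eps m/4+\eps m/4=\frac\eps4\vol(G)$.

Let $Z$ be the final set, and put $z=\vol_G(Z)/\vol(G)$. The partition into $Z$ and the removed sets has coverage at least $1-\eps/4$ and degree tax at most $\eps/4+z^2$. Since $\q(G)\le1-\eps$, we get $z^2\ge\eps/2$. Therefore $\vol_Z(Z)\ge2mz-\eps m/4\ge m\sqrt\eps$.

Put $\alpha=\eps m/(4\vol_Z(Z))$, so that $\eps/8\le\alpha\le1/4$. Then $G[Z]$ is an $(\alpha,\eps/16)$-expander, with minimum degree at least $\eps d/16$, and $\alpha\,e(Z)=\eps m/8$. Apply Proposition~\ref{prop.key} with $W=\sqrt{\log\log(1/\eps)}$. As $K\le2\log(1/\eps)$, we have
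\[
\lambda\ge\frac{c\,\eps^2}{\log(1/\eps)},\qquad\theta\ge\exp\!\big(-C(\log\log\tfrac1\eps)^{3/2}\big).
\]
Part (a) of the proposition gives the weighted subgraph. If $G$ is simple and $d\ge\eps^{-C}\log^2n$, then part (b) applies and gives an induced subgraph. \qed

\section{Constructions}\label{sec.constr}

\subsection{Construction for Theorem~\ref{thm.main}(b)}

Let $k=\lfloor\log_2n\rfloor$ and $t=\lceil s\rceil+1$. If $t>k/2$ then $s\ge k/6$, and the claim is trivial since every gap is at most $2$. Otherwise, join two points of $\{0,1\}^k$ when they differ in exactly $t$ coordinates, and add isolated vertices to reach $n$ vertices. The average degree $d$ is at least $\frac12\binom kt$.

Let $H$ be a connected subgraph with average degree at least $e^{-s}d\ge e^{-t}\binom kt$, and let $(X,Y)$ be a uniformly random oriented edge of $H$. After complementing some coordinates, we may assume that $\PP(X_i=1)\le1/2$ for each $i$. Put $w=\E\sum_iX_i>0$. Then $\sum_i\Var(X_i)\ge w/2$ and $|X-Y|^2=t$, so \eqref{eq.vec} gives $\gap(H)\le t/w$. It remains to prove that $w\ge ck$.

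By convexity of $x\log x$, the conditional entropy $\mathsf H(Y|X)=\E\log\deg_H(X)$ is at least the logarithm of the average degree of $H$. Since $t\le k/2$, this gives
\[
\mathsf H(Y|X)\ \ge\ t\log(k/2)-\log t!-t .
\]
For an upper bound, let $J(x,y)$ count the coordinates with $x_i=1$ and $y_i=0$. By symmetry $\E J(X,Y)=t/2$. For $z>0$, summing over all $y$ at distance $t$ from $x$ gives $\sum_yz^{J(x,y)}\le(k+z\sum_ix_i)^t/t!$. By Gibbs' inequality and then Jensen's inequality,
\[
\mathsf H(Y|X)+\tfrac t2\log z\ \le\ \E\log\sum_yz^{J(X,y)}\ \le\ t\log(k+zw)-\log t! .
\]
Take $z=k/w$ and compare the two bounds. We obtain $\frac t2\log(k/w)\le t\log4+t$, that is, $w\ge k/(16e^2)$. Hence $\gap(H)\le16e^2t/k\le Cs/\log n$. \qed

\subsection{Construction for Theorem~\ref{thm.mod}(b)}

We may assume that $\beta\le1$. Let $\tau>0$ be small, and let $k\ge16/\beta$ be an integer. Let $X,Y$ be standard Gaussian vectors in $\mathbb R^k$ with correlation $1-\tau$ in each coordinate. Partition $\mathbb R^k$ into finitely many Borel cells of positive measure, and let $g(x)$ be the mean of $X$ conditional on the cell containing $x$. Choose the partition so fine that $\E|X-g(X)|^2\le\beta\tau$. Let $G$ be the weighted graph on the cells whose random oriented edge is distributed as the pair of cells containing $X$ and $Y$.

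\paragraph*{The modularity of $G$.}
We claim that every Borel set $A$ of positive measure satisfies
\begin{equation}\label{eq.gauss}
\PP(Y\notin A\mid X\in A)+\PP(X\in A)\ \ge\ c_2\sqrt{\tau\log(1/\tau)}
\end{equation}
for an absolute constant $c_2>0$. Let $t=\frac12\sqrt{\log(1/\tau)}$. If $\PP(X\in A)\ge\PP(X_1>t)$, then the second term is at least $ce^{-t^2}=c\tau^{1/4}$, which is enough.

Otherwise we use Borell's theorem~\cite{Bor}: among sets of given Gaussian measure, half-spaces maximise $\PP(X\in A,\,Y\in A)$. So we may take $A=\{x_1>u\}$ with $u\ge t$. Given $X_1>u$, the probability that $X_1\le u+\sqrt\tau$ is at least $1-e^{-u\sqrt\tau}\ge t\sqrt\tau/2$. Write $Y_1=(1-\tau)X_1+\sqrt{2\tau-\tau^2}\,N$, with $N$ an independent standard normal variable. If also $N\le-1$, then $Y_1\le u$. This proves \eqref{eq.gauss}.

Multiplying \eqref{eq.gauss} by $\PP(X\in A)$ and summing over the parts of a partition gives $\q(G)\le1-c_2\sqrt{\tau\log(1/\tau)}$. For small $\eps$, choose a small $\tau$ with $c_2\sqrt{\tau\log(1/\tau)}=\eps$. Then $\tau\le\eps$, and so $\tau\le C\eps^2/\log(1/\eps)$.

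\paragraph*{The gaps of large subgraphs.}
Let $H$ be a connected weighted subgraph of relative size at least $\beta$. Reweight the law of $(X,Y)$, by a function of the two cells, so that these cells form a random oriented edge of $H$. Write $\E'$ for expectation under the new law, which is symmetric. The density is at most $1/\beta$, so $\E'|X-g(X)|^2\le\tau$. By Cauchy--Schwarz, $|\E'\zeta-\E\zeta|\le\sqrt{\Var(\zeta)/\beta}$ for every square integrable $\zeta$.

Now $|X-Y|^2$ has mean $2\tau k$ and variance $8\tau^2k$, while $|X-b|^2$ has mean $k+|b|^2$ and variance $2k+4|b|^2$. Since $k\ge16/\beta$, we get $\E'|X-Y|^2\le3\tau k$, and $\E'|X-b|^2\ge k/2$ for every $b$. It follows that
\[
\E'|g(X)-g(Y)|^2\le15\tau k,\qquad\E'|g(X)-b|^2\ge k/4-\tau\ge k/8 .
\]
By \eqref{eq.vec}, $\gap(H)\le60\tau\le C\eps^2/\log(1/\eps)$. \qed

\section{Open questions}\label{sec.open}

The upper bound in Theorem~\ref{thm.main}(b) holds for all $s\ge1$, but we have matched it only for $s\ge C(\log\log n)^{3/2}$. The threshold comes from the $O(\log\log n)$ levels of the recursion. Each level multiplies the cost by $1+O(W^{-2})$ and the height by $e^{O(W)}$, and the height is paid for in coverage when we sample.

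\begin{open}
Does every simple $n$-vertex graph have a partition with coverage at least $1/2$ in which each part induces a graph with spectral gap $\Omega(1/\log n)$?
\end{open}

Sampling is also the reason for the degree condition in Theorem~\ref{thm.mod}(a).

\begin{open}
Does every simple graph with modularity at most $1-\eps$ have an induced subgraph of relative size $\Omega(\eps)$ and spectral gap $\Omega(\eps^2/\log(1/\eps))$?
\end{open}

\end{document}
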